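\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\be}{\mathbf E}
\newcommand{\bp}{\mathbf P}
\newcommand{\mz}{\mathbf 0}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}

\begin{document}
\title{Truncation of long-range percolation in dimensions $d\ge2$:\\ expected degree six suffices}
\author{Claude}
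\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that isotropic long-range percolation on $\Z^d$, $d\ge2$, has an infinite cluster of edges of length at most $n$ as soon as these edges give the origin expected degree $6$. B\"aumler conjectured this with the constant $10$. For arbitrary symmetric kernels we give an explicit criterion that is optimal up to multiplying the weights by $5/2$. We also show that if no edge accounts for more than a fraction $m$ of the expected degree, then $6$ can be replaced by $1+C\sqrt m$, uniformly over isotropic kernels, and we find the optimal order of this correction in every dimension. In particular, the best constant in dimension $d$ is $1+\Theta(1/d)$.
\end{abstract}

{\let\thefootnote\relax\footnotetext{\textsl{MSC Class}: 82B43, 60K35. \textsl{Keywords}: Long-range percolation, truncation, critical expected degree, relative entropy, Ising model, Potts model.}}

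\tableofcontents

\section{Introduction}

Let $d\ge2$ and let $p_x=p_{-x}\in[0,1)$ for $x\in\Z^d\setminus\{\mz\}$. Open each edge $\{x,y\}$ independently with probability $p_{x-y}$. Let $K_\mz$ be the open cluster of the origin, and let $K^n_\mz$ be its cluster when only edges of Euclidean length at most $n$ are used. The kernel $p$ is \textbf{isotropic} if it is invariant under permutations and sign changes of the coordinates.

The \textsl{truncation question} is whether $\sum_xp_x=\infty$ forces $\p(|K_\mz^n|=\infty)>0$ for some $n$. B\"aumler \cite{B} proved this for irreducible, reflection-symmetric kernels in dimensions $d\ge3$. For isotropic kernels he showed that expected degree above $10^{400}$ is enough ($10^{26}$ if $d\ge4$), and he conjectured that $10$ is enough for all $d\ge2$ \cite[Conjecture 1.5]{B}. Hartarsky, Severo and Teixeira \cite{HST} have since answered the truncation question in all dimensions $d\ge2$. This paper concerns the quantitative problem: how much of the kernel has to be kept?

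We write $p_x=1-e^{-J_x}$ and call $J_x\ge p_x$ the \textsl{weight} of the edge. For finitely supported weights $J$, put
\[
|J|=\sum_xJ_x,\qquad s(J)=\max\Big\{\frac{|J|}2,\ \max_W\sum_{x\in W}J_x\Big\},\qquad t(J)=|J|-s(J),
\]
where $W$ runs over the lines through the origin. Let $\lambda_n,s_n,t_n$ be these three numbers for the truncated weights $J_x\one_{\{\|x\|\le n\}}$. If $Z\neq\mz$ has an isotropic law and $\Pi$ is the orthogonal projection on a linear subspace $W$, then
\begin{equation}\label{eq:iso}
\bp(Z\in W)\le\be\big[\|\Pi Z\|^2/\|Z\|^2\big]=\dim(W)/d .
\end{equation}
Hence $s_n=t_n=\lambda_n/2$ for isotropic kernels.

\subsection{Main results}

Our first result needs no symmetry beyond $p_x=p_{-x}$, and no irreducibility.

\begin{theorem}\label{thm:general}
Let $d\ge2$. If
\begin{equation}\label{eq:crit}
e^{-s_n/5}+e^{-t_n/5}\le1,
\end{equation}
then $\p(|K^n_\mz|=\infty)>0.98$. If $\sum_xp_x=\infty$ and $p$ is not supported on a line, then \eqref{eq:crit} holds for all large $n$, and $\p(|K^n_\mz|=\infty)\to1$.
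\end{theorem}

The anisotropic nearest-neighbor model on $\Z^2$ percolates exactly when $e^{-s/2}+e^{-t/2}<1$ \cite[Section 11.9]{G}. So the number $5$ in \eqref{eq:crit} cannot be replaced by $2$.

\begin{theorem}\label{thm:six}
Let $d\ge2$ and let $p$ be isotropic. If $\lambda_n\ge6$, and in particular if $\sum_{\|x\|\le n}p_x\ge6$, then
\begin{equation}\label{eq:six}
\p(|K^n_\mz|=\infty)>0.98 .
\end{equation}
Moreover, there is an absolute constant $C$ such that, for all $n$,
\begin{equation}\label{eq:finite}
e^{-\lambda_n}\le\p(|K^n_\mz|<\infty)\le\big(1+Ce^{-\lambda_n/3}\big)e^{-\lambda_n}.
\end{equation}
\end{theorem}

This proves B\"aumler's conjecture. By \eqref{eq:finite}, when $\lambda_n$ is large, a finite cluster of the origin is a single vertex with high probability, whatever the kernel.

There is no percolation when the expected degree is below $1$. The next theorem says that this bound is nearly attained by \emph{every} kernel whose mass is concentrated neither on few edges nor on a line. Set
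\[
\eps_2(m)=m^{1/2},\qquad\eps_3(m)=m^{2/3},\qquad\eps_4(m)=m\log(e/m),\qquad\eps_5(m)=m .
\]

\begin{theorem}\label{thm:one}
For each $\rho\in(0,\frac12]$ there is $C(\rho)<\infty$ with the following property. Let $r\in\{2,3,4,5\}$, $d\ge r$, $\lambda=\sum_xp_x\in(0,\infty)$ and $m=\max_xp_x/\lambda$. Suppose that $\sum_{x\in W}p_x\le(1-\rho)\lambda$ for every linear subspace $W$ of dimension $r-1$. If
\[
\lambda\ge1+C(\rho)\,\eps_r(m),
\]
then $\p(|K^n_\mz|=\infty)>0$ for some $n$.
\end{theorem}

By \eqref{eq:iso}, this applies to every isotropic kernel, with $r=\min\{d,5\}$ and $\rho=1/5$. All four rates are optimal. Indeed, if $p$ is constant on $\{0<\|x\|_\infty\le R\}\subset\Z^r$ and zero elsewhere, then $m\asymp R^{-r}$, and the critical expected degree is at least $1+c\,\eps_r(m)$ for large $R$. See \cite{FP} for $r=2,3$ and \cite{H2} for $r=4,5$.

\begin{corollary}\label{cor:Td}
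Let $T_*(d)$ be the least $T$ such that every isotropic kernel on $\Z^d$ with $\sum_xp_x>T$ percolates. There is an absolute constant $C$ such that, for all $d\ge2$,
\[
1+\frac1{2d-1}\le T_*(d)\le\min\Big\{6,\ 1+\frac Cd\Big\}.
\]
\end{corollary}

\begin{proof}
The lower bound is the inequality $p_c(\Z^d)\ge1/(2d-1)$. Every non-zero vector has at least $2d$ images under signed permutations, so $m\le1/(2d)$. Now use Theorem \ref{thm:six} and, for $d\geq5$, Theorem \ref{thm:one} with $r=5$.
\end{proof}

\subsection{Related work}

The truncation question goes back to Sidoravicius, Surgailis and Vares \cite{SSV} and to Friedli and de Lima \cite{FL}; see \cite{B,HST} for its history and \cite{Ext} for the summable version. The closest earlier work is \cite{HST}, which proves percolation on general weighted graphs under an isoperimetric condition, by a Peierls argument based on random edge contraction. The existence of a percolating truncation in Theorem \ref{thm:general} is their Theorem 1.6; what is new here is the criterion \eqref{eq:crit}. For isotropic kernels, their Theorem 1.1 and the isoperimetric inequality of the square lattice give percolation for $\lambda_n>625(2+\sqrt2)\approx2134$, and the upper bound $\exp(-\lambda_n+O(\sqrt{\lambda_n}))$ in \eqref{eq:finite}. Their result covers general graphs, whereas ours use the structure of $\Z^d$.

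That the critical expected degree tends to $1$ was shown by Kesten \cite{K} for the nearest-neighbor model as $d\to\infty$, and by Penrose \cite{P} for spread-out models. For the range-$R$ model, upper bounds of the correct order are due to van der Hofstad and Sakai \cite{HS} for $d>6$ and to Hong \cite{H1} for $d=2,3$, and the recent preprint \cite{Uni} treats all $d\ge2$. These works fix the shape of the kernel. The point of Theorem \ref{thm:one} is that the same bounds hold for kernels with no shape or length scale, with constants that do not depend on $d$.

\paragraph*{Outline of the paper}
All three theorems follow from a minimum principle. We subtract an explicit potential $\Psi$ from the cost $I=-\log\p(A\nleftrightarrow B)$ of separating two terminals, and minimize over the ways of attaching the terminals to the graph. Minimality forces the vertices to take sides. The resulting interface has an entropy cost, which bounds $I-\Psi$ from below. For Theorems \ref{thm:general} and \ref{thm:six}, $\Psi$ is an average of interface free energies of planar Ising models. For Theorem \ref{thm:one} it is quadratic.

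Section \ref{sec:disp} contains two dispersion estimates, needed only for Theorem \ref{thm:one}. The entropy bound is in Section \ref{sec:setup}. We prove Theorems \ref{thm:general} and \ref{thm:six} in Section \ref{sec:ising}, and Theorem \ref{thm:one} in Sections \ref{sec:one} and \ref{sec:bubble}. Section \ref{sec:potts} treats the Potts model.

Several ingredients are borrowed. Relative entropy along an exploration was used in percolation by Dewan and Muirhead \cite{DM}. Lemma \ref{lem:heat} is an estimate of the type studied by Hal\'asz \cite{Ha}, proved here by Nash's method \cite{N}. Lemma \ref{lem:apriori} is a variant of the tree-graph bounds of Aizenman and Newman \cite{AN}. The quadratic potential is modeled on the dual objective of a support vector machine \cite{CV}. We use the Harris and BK inequalities \cite[Chapter 2]{G} throughout.

\section{Dispersion of random sums}\label{sec:disp}

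We identify a measure $P$ on $\Z^d$ with the operator with kernel $P(x,y)=P(y-x)$, and write $\|P\|_\infty=\max_xP(x)$. Let $r\in\{2,\dots,5\}$ and $\rho\in(0,\frac12]$. A finitely supported probability measure is \textsl{$(r,\rho)$-spread} if every affine subspace of dimension at most $r-1$ has mass at most $1-\rho$. For a symmetric measure it suffices to check linear subspaces, because any other affine subspace is disjoint from its reflection. Convolution powers of an $(r,\rho)$-spread measure are $(r,\rho)$-spread. Constants $C_\rho$ depend only on $\rho$.

\begin{lemma}\label{lem:pack}
Let $P$ be $(r,\rho)$-spread and let $j\ge1$. There are (dependent) random vectors $Z_1,\dots,Z_j$ such that, for all $z$,
\[
\sum_{i=1}^j\bp(Z_i=z)\le C_\rho\,jP(z)\qquad\text{and}\qquad\bp(Z_1+\dots+Z_j=z)\le C_\rho\|P\|_\infty\,j^{-r}.
\]
\end{lemma}

\begin{proof}
A theorem of Matolcsi and Ruzsa \cite[Theorem 1.5]{MR} implies that if a finite set $U\subset\R^r$ lies in no affine hyperplane, then its $j$-fold sumset satisfies
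\begin{equation}\label{eq:sumset}
|jU|\ge(|U|-r)\binom{r+j-1}{r}\ge\frac{j^r|U|}{(r+1)!}.
\end{equation}
By a generic projection, the same holds for $U\subset\Z^d$ of affine dimension at least $r$.

Let $m=\|P\|_\infty$. Among all measures $\pi$ on $(\operatorname{supp}P)^j$ with
\[
\sum_i\pi(z_i=z)\le jP(z)\qquad\text{and}\qquad\pi(z_1+\dots+z_j=z)\le mj^{-r}\qquad\text{for all }z,
\]
take one of maximal total mass $|\pi|$. Suppose that $|\pi|<\rho$. The points where the first constraint is tight have $P$-mass at most $|\pi|$. So the set $U$ where it is not tight has mass greater than $1-\rho$. It therefore has affine dimension at least $r$, and $|U|\ge1/(2m)$. By maximality the second constraint is tight on all of $jU$, and \eqref{eq:sumset} gives $|\pi|\ge1/(2(r+1)!)$. Thus $|\pi|$ is bounded below in terms of $\rho$, and $\pi/|\pi|$ is the required law.
\end{proof}

\begin{lemma}\label{lem:heat}
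If $P$ is symmetric and $(r,\rho)$-spread, then $\|P^n\|_\infty\le C_\rho\|P\|_\infty\,n^{-r/2}$ for all $n\ge1$.
\end{lemma}

\begin{proof}
Let $m=\|P\|_\infty$, $\varphi=P^n(\mz,\cdot)$ and $a_n=\|\varphi\|_2^2$. Apply Lemma \ref{lem:pack} to $P^2$ and let $R$ be the law of the sum. Then $\|R\varphi\|_2^2\le C_\rho mj^{-r}$, and
\[
\|\varphi-R\varphi\|_2^2\le j\sum_{i=1}^j\be\|\varphi-\varphi(\cdot+Z_i)\|_2^2\le2C_\rho j^2\langle\varphi,(1-P^2)\varphi\rangle .
\]
So $a_n\le C'j^2(a_n-a_{n+1})+C'mj^{-r}$ for all $j,n\geq1$, with $C'=4C_\rho\ge1$. As long as $a_n\ge2C'm2^{-ir}$, this gives $a_{n+1}\le(1-4^{-i}/(2C'))a_n$. Hence the non-increasing sequence $a_n$ needs $O(4^i)$ steps to fall from $2C'm2^{-(i-1)r}$ to $2C'm2^{-ir}$. Since $a_1\le m$, we get $a_n=O(mn^{-r/2})$. Finally, $\|P^{2n+1}\|_\infty\le\|P^{2n}\|_\infty\le a_n$.
\end{proof}

\section{Proofs of the theorems}

\subsection{The general setup}\label{sec:setup}

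Let $V$ be a finite set and let $A,B$ be two further vertices, the \textsl{terminals}. Open each pair $\{x,y\}\subset V\cup\{A,B\}$ independently with probability $1-e^{-w_{xy}}$, where $0\le w_{xy}<\infty$. Define
\[
I=-\log\p(A\nleftrightarrow B),\qquad\nu=\p(\,\cdot\mid A\nleftrightarrow B),\qquad v(x)=\nu(x\lr A),\qquad u(x)=\nu(x\lr B).
\]
Let $\psi(z)=z+(1-z)\log(1-z)$ on $[0,1]$. This function is increasing and convex, with $\psi(0)=0$, $\psi(1)=1$ and $\psi(z)\ge z^2/2$.

\begin{proposition}\label{prop:entropy}
For each $x\in V\cup\{A\}$ let $\cP_x$ be a set of self-avoiding paths from $A$ to $x$. Let $O_x$ be the event that some path in $\cP_x$ is open. Let $O'_x\subset O_x$ be the event that $x\lr A$ and all open self-avoiding paths from $A$ to $x$ belong to $\cP_x$. Then
\begin{equation}\label{eq:entropy}
I\ge\sum_{x\in V\cup\{A\}}\ \sum_{y\in V\cup\{B\}}w_{xy}\,\nu(O_x)\,\psi\Big(\frac{\nu(O'_x,\,y\lr B)}{\nu(O_x)}\Big),
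\end{equation}
where terms with $\nu(O_x)=0$ or $x=y$ are zero. In particular, taking all paths,
\begin{equation}\label{eq:entropy2}
I\ge\sum_{x,y}w_{xy}\,v(x)\,\psi\Big(\frac{\nu(x\lr A,\,y\lr B)}{v(x)}\Big)\ge\sum_{x\in V}w_{xB}\,v(x).
\end{equation}
\end{proposition}

\begin{proof}
Replace each edge $\{x,y\}$ by $M$ parallel copies, each open with probability $q_{xy}=1-e^{-w_{xy}/M}$. Explore the cluster of $A$ by revealing, one at a time and according to a fixed rule, a copy that leads from the current cluster to a vertex outside it. Each vertex $x$ of the cluster is reached along a path $\gamma_x$ of the exploration tree.

Suppose that a copy $e$ of $\{x,y\}$ is about to be revealed from $x$, and let $z$ be the $\nu$-probability of $y\lr B$ given the past. Given all other copies, $e$ is closed if $y\lr B$ without $e$, and otherwise it is open with probability $q=q_{xy}$. So, given the past, $e$ is open with $\nu$-probability $q'=q(1-z)$. The relative entropy of this step with respect to $\p$ is
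\[
q'\log\frac{q'}q+(1-q')\log\frac{1-q'}{1-q}\ge q'\log\frac{q'}q+q-q'=q\,\psi(z).
\]
The relative entropy of $\nu$ with respect to $\p$ equals $I$. By the chain rule, $I$ is at least the $\nu$-expectation of the sum of $q\psi(z)$ over all steps.

Let $E$ be the event that $e$ is revealed from $x$ and $\gamma_x\in\cP_x$. It is decided before $e$ is revealed, and $O'_x\cap\{y\lr B\}\subset E\subset O_x$ under $\nu$. By Jensen's inequality, the pair $(e,x)$ contributes at least $q\,\nu(E)\psi(b/\nu(E))$, where $b=\nu(O'_x,y\lr B)$. Since $a\mapsto a\psi(b/a)$ is non-increasing, we may replace $\nu(E)$ by $\nu(O_x)$. Sum over $(e,x)$ and let $M\to\infty$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:general} and \ref{thm:six}: comparison with planar Ising models}\label{sec:ising}

We use the formula for the spontaneous magnetization of the Ising model on $\Z^2$ \cite{Y,Ch}; see also \cite{BGJS,CHM}. Give a spin configuration a factor $e^{-b_1}$ for each horizontal edge with unequal spins and a factor $e^{-b_2}$ for each such vertical edge. If $\vartheta=\sinh b_1\sinh b_2>1$, then the magnetization of the plus state is $m^*=(1-\vartheta^{-2})^{1/8}$. By monotonicity in the volume, in any finite set with plus boundary condition each spin is plus with probability at least
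\begin{equation}\label{eq:onsager}
\frac{1+m^*}2=\frac1{1+\eta(\vartheta)},\qquad\text{where}\quad\eta(\vartheta)=\frac{1-m^*}{1+m^*}=\tanh\Big(-\frac{\log(1-\vartheta^{-2})}{16}\Big).
\end{equation}

\begin{proposition}\label{prop:ising}
Let $J$ have finite support, and let $s=s(J)$ and $t=t(J)$. Let $\kappa>0$ and $\xi\in(0,\frac12)$. Suppose that $\vartheta=\sinh(\kappa s)\sinh(\kappa t)>1$ and that, with $\eta=\eta(\vartheta)$,
\begin{align}
\xi^{5/6}+\big(1+e^{-|J|}-\xi\big)^{5/6}&>1+\eta,\label{eq:condA}\\
\chi(\xi):=1-2\xi-\xi\log\frac{1-\xi}\xi&\ge\frac{12}5\kappa.\label{eq:condB}
\end{align}
Then $\p(|K_\mz|<\infty)\le\eta^{6/5}$.
\end{proposition}

\begin{proof}
\textbf{Step 1: $J$ is an average of planar lattices.} There is a random pair $(Y,Z)$ of linearly independent vectors with
\begin{equation}\label{eq:mixture}
J_x=\frac s2\,\bp(Y\in\{x,-x\})+\frac t2\,\bp(Z\in\{x,-x\})\qquad\text{for all }x.
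\end{equation}
If $s>|J|/2$, sample $Y$ proportionally to $J$ on the heaviest line and $Z$ proportionally to $J$ off that line. Otherwise, divide a circle of length $|J|$ into arcs of lengths $J_x$, with collinear vectors placed consecutively, and read off $Y$ and $Z$ at a uniform point and at its antipode. Each line occupies at most half of the circle, so $Y$ and $Z$ are almost surely not collinear.

The edges $\{x,x+Y\}$ and $\{x,x+Z\}$, $x\in\Z^d$, form disjoint copies of the square lattice. For finite $S\subset\Z^d$, let $\partial_YS$ be the set of edges $\{x,x+Y\}$ with exactly one endpoint in $S$, and put $\cH(S)=\kappa s|\partial_YS|+\kappa t|\partial_ZS|$. By \eqref{eq:mixture},
\[
\be\,\cH(S)=2\kappa J(S,S^c),\qquad\text{where}\quad J(S,S^c)=\sum_{x\in S,\,y\notin S}J_{x-y}.
\]

\textbf{Step 2: the potential.} Fix a finite set $\Lambda\ni\mz$. We consider pairs $(A,B)$ of disjoint subsets of $\Z^d$ with $B\supset\Lambda^c$, and call the vertices outside $A\cup B$ \textsl{free}. Define
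\[
\mathcal Z(A,B)=\sum_{A\subset S\subset B^c}e^{-\cH(S)},\qquad\Phi(A,B)=\frac{\mathcal Z(A,B)}{\mathcal Z(\emptyset,A\cup B)},\qquad\Psi(A,B)=-\frac65\,\be\log\Phi(A,B).
\]
For free $x$, write $A+x=A\cup\{x\}$. We have $\mathcal Z(A+x,B)+\mathcal Z(A,B+x)=\mathcal Z(A,B)$. The ratio $\mathcal Z(\emptyset,(A\cup B)+x)/\mathcal Z(\emptyset,A\cup B)$ is the probability that $x$ is plus in the Ising model on the free vertices with plus boundary condition. So \eqref{eq:onsager} gives
\begin{equation}\label{eq:split}
\Phi(A+x,B)+\Phi(A,B+x)\le(1+\eta)\,\Phi(A,B).
\end{equation}
As $\Phi(\emptyset,\cdot)=1$, it follows that $\Phi(\{\mz\},\Lambda^c)\le\eta$.

If $A\subset S\subset B^c$, then $S'\mapsto S'\triangle S$ maps the terms of $\mathcal Z(\emptyset,A\cup B)$ bijectively to those of $\mathcal Z(A,B)$, and $\cH(S'\triangle S)\le\cH(S')+\cH(S)$. Thus $\Phi(A,B)\ge e^{-\cH(S)}$, and
\begin{equation}\label{eq:cut}
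\Psi(A,B)\le\frac{12}5\kappa\,J(S,S^c)\qquad\text{whenever }A\subset S\subset B^c .
\end{equation}

\textbf{Step 3: at a minimizer every vertex takes a side.} Let $I(A,B)=-\log\p(A\nleftrightarrow B)$. Among the finitely many pairs, choose $(A,B)$ minimizing $I-\Psi$. Contracting $A$ and $B$ to points puts us in the setting of Section \ref{sec:setup}. For free $x$, minimality and Jensen's inequality give
\[
(1-u(x))^{5/6}=e^{-\frac56(I(A+x,B)-I(A,B))}\le e^{-\frac56(\Psi(A+x,B)-\Psi(A,B))}\le\be\,\frac{\Phi(A+x,B)}{\Phi(A,B)}.
\]
The same holds for $v(x)$ with the pair $(A,B+x)$. By \eqref{eq:split},
\begin{equation}\label{eq:sides}
(1-u(x))^{5/6}+(1-v(x))^{5/6}\le1+\eta .
\end{equation}
By the Harris inequality, $x$ is isolated with $\nu$-probability at least $e^{-|J|}$. Hence
\[
(1-u(x))+(1-v(x))\ge1+e^{-|J|}.
\]
If both summands were at least $\xi$, then by concavity the left side of \eqref{eq:sides} would be at least the left side of \eqref{eq:condA}, which is impossible. So every vertex satisfies $v(x)>1-\xi$ or $u(x)>1-\xi$.

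\textbf{Step 4: the cost of the interface.} Let $S=\{x:v(x)>1-\xi\}$, so that $A\subset S\subset B^c$. For $x\in S$ and $y\notin S$ we have $\nu(x\lr A,y\lr B)\ge v(x)-\xi$. The function $a\mapsto a\psi(1-\xi/a)$ is increasing, and it equals $\chi(\xi)$ at $a=1-\xi$. By \eqref{eq:entropy2}, \eqref{eq:condB} and \eqref{eq:cut},
\[
I(A,B)\ge\chi(\xi)J(S,S^c)\ge\Psi(A,B).
\]
The minimum of $I-\Psi$ is therefore non-negative. In particular,
\[
\p(\mz\nleftrightarrow\Lambda^c)\le e^{-\Psi(\{\mz\},\Lambda^c)}\le\eta^{6/5}.
\]
Now let $\Lambda\uparrow\Z^d$.
\end{proof}

In both proofs below we use that $\vartheta\ge16/9$ implies $\eta\le\frac1{16}\log\frac{256}{175}<0.0238$, and hence $\eta^{6/5}<0.012$.

\begin{proof}[Proof of Theorem \ref{thm:general}]
For $l\ge0$ and $y=e^{l/2}$, convexity of $\sinh$ gives
\[
\sinh\frac{5l}3\ge\frac{10}9\sinh\frac{3l}2=\frac59(e^l-1)\big(y+y^{-1}+y^{-3}\big)\ge\frac43(e^l-1).
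\]
The last step uses $y/2+y^{-1}\ge\sqrt2$ and $y/2+y^{-3}\ge4\cdot6^{-3/4}>1$. Condition \eqref{eq:crit} says that $(e^{s_n/5}-1)(e^{t_n/5}-1)\ge1$, so $\kappa=1/3$ yields $\vartheta\ge16/9$. Take $\xi=0.03$. Then $\xi^{5/6}+(1-\xi)^{5/6}>1.028$ and $\chi(\xi)>0.83>12\kappa/5$. So Proposition \ref{prop:ising} applies to the truncated weights.

The sequence $t_n$ is non-decreasing, and it is eventually positive if $p$ is not supported on a line. If also $\sum_xp_x=\infty$, then $s_n\to\infty$. Hence \eqref{eq:crit} holds for large $n$, $\vartheta\to\infty$, and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:six}]
For \eqref{eq:six}, scale the truncated weights down so that $|J|=6$ and $s=t=3$. Take $\kappa=\frac13\log3$ and $\xi=0.0205$. Then $\vartheta=16/9$, and
\[
\xi^{5/6}+(1+e^{-6}-\xi)^{5/6}>0.0391+0.9849=1.024,\qquad\chi(\xi)>0.8797>0.8789>\tfrac45\log3 .
\]
So Proposition \ref{prop:ising} applies.

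The lower bound in \eqref{eq:finite} is the probability that the origin is isolated. For the upper bound we may assume that $\lambda=\lambda_n$ is large. Take $\xi=e^{-\lambda/2}$ and $\kappa=\frac5{12}\chi(\xi)$. Then $\chi(\xi)=1-O(\lambda e^{-\lambda/2})$ and $\vartheta=\sinh^2(\kappa\lambda/2)$, so
\[
\eta=e^{-2\kappa\lambda}\big(1+O(e^{-\kappa\lambda})\big)=e^{-5\lambda/6}\big(1+O(e^{-\lambda/3})\big).
\]
Condition \eqref{eq:condA} holds because $\xi^{5/6}-\xi>\eta$, and Proposition \ref{prop:ising} gives \eqref{eq:finite}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:one}}\label{sec:one}

We deduce the theorem from a criterion in terms of the random walk.

\begin{proposition}\label{prop:bubble}
For each $\rho\in(0,\frac12]$ there is $\zeta\in(0,1)$ such that the following holds. Let $P$ be a symmetric $(2,\rho)$-spread measure on $\Z^d\setminus\{\mz\}$, let $0<\eps\le\zeta$, and put $N=\lceil1/\eps\rceil$. If
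\begin{equation}\label{eq:bubble}
\sum_{j=1}^Nj\,\|P^j\|_\infty\le\zeta\eps,
\end{equation}
then the model with weights $J=(1+\eps)P$ satisfies $\p(|K_\mz|=\infty)>0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:one} assuming Proposition \ref{prop:bubble}]
Truncating at a large length changes $m$, $\rho$ and $\lambda-1$ by factors of at most $2$, so we may assume that $p$ has finite support. Put $P=p/\lambda$. Since $1-e^{-p_x}\le p_x$, it is enough that the weights $\lambda P$ percolate.

Let $\eps=C_1\eps_r(m)$ and suppose first that $\eps\le\zeta$. By Lemma \ref{lem:heat}, the sum in \eqref{eq:bubble} is at most $C_\rho m$ times $\eps^{-1}$, $\eps^{-1/2}$, $\log(e/\eps)$ or $1$, for $r=2,3,4,5$ respectively. So \eqref{eq:bubble} holds if $C_1=C_1(\rho)$ is large, and $\lambda\ge1+\eps$ suffices.

If $\eps>\zeta$, then $\lambda\ge C(\rho)\zeta/C_1$. As $s(\lambda P)\ge t(\lambda P)\ge\rho\lambda$, Theorem \ref{thm:general} applies once $C(\rho)$ is large.
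\end{proof}

\subsection{Proof of Proposition \ref{prop:bubble}: a quadratic potential}\label{sec:bubble}

Replacing $\Z^d$ by a subgroup, we assume that the support of $P$ generates $\Z^d$. We shall fix a small absolute constant $\alpha>0$, then a large $\Gamma=\Gamma(\rho)$, and finally $\zeta$. The letters $C,c,C_0,c_1,c_2$ denote positive absolute constants that do not depend on these choices. The symbol $o(\cdot)$ refers to $\zeta\to0$ with $\alpha,\Gamma,\rho$ fixed, and is uniform in everything else. Put
\[
\ell=\lfloor\alpha/\eps\rfloor,\qquad Q=P^\ell,\qquad\mu=\|Q\|_\infty,\qquad\tau=\sum_{j=1}^{2N}J^j .
\]
Since $\|P^j\|_\infty$ is non-increasing and $(1+\eps)^{3N}\le C$, \eqref{eq:bubble} gives
\begin{equation}\label{eq:small}
\sum_{j=1}^{3N}(j+1)\|J^j\|_\infty=o(\eps),\qquad\|\tau\|_\infty=o(\eps),\qquad\mu=o(\eps^3).
\end{equation}

We work on the torus $V=(\Z/L\Z)^d$, with $L$ large in terms of all other parameters, including $P$. Given \textsl{fields} $h,k\in[0,\eps^2]^V$, we use the setting of Section \ref{sec:setup} with
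\[
w_{xy}=J(x,y),\qquad w_{xA}=h(x),\qquad w_{xB}=k(x),\qquad w_{AB}=0 .
\]
Let $f(x)$, $g(x)$ and $F(x)$ be the indicators that $x$ is connected to $A$, to $B$, and to some terminal. Under $\nu$ we have $F=f+g$. From now on, $\E$ and $\|\cdot\|_{L^2}$ refer to $\nu$. By the Harris inequality, $\nu(E)\le\p(E)$ for increasing events $E$.

\subsubsection{Estimates for arbitrary fields}

Let $\cA_x$ be the event that some open self-avoiding path from $x$ has $N$ edges or ends at a terminal.

\begin{lemma}\label{lem:apriori}
For $x,y,z\in V$ with $y\ne z$, and $j\ge1$,
\[
\E F(x)\le\p(\cA_x)\le8\eps,\qquad\E[F(y)F(z)]\le C\eps^2,\qquad\|P^jF(x)\|_{L^2}\le C\eps .
\]
Moreover, there is $C_0\ge1$ such that every decreasing event $\Theta$ satisfies
\begin{equation}\label{eq:cavity}
\E\big[\one_\Theta\,F(y)\,JF(y)\big]\le C_0\,\E\big[\one_\Theta\,(PF(y))^2\big]+o(\eps^2).
\end{equation}
\end{lemma}

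\begin{proof}
Let $a_j$ be the maximum over $x$ of $\p(\cA_x)$, with $N$ replaced by $j$. This sequence is non-increasing. Conditioning on the edges not at $x$ and using Jensen's inequality,
\[
a_{j+1}\le1-e^{-2\eps^2-(1+\eps)a_j}\le(1+\eps)a_j+2\eps^2-a_j^2/3 .
\]
While $a_j\ge8\eps$, this is at most $a_j-a_j^2/6$, so $1/a_j$ grows by at least $1/6$ per step. Hence $a_N\le8\eps$.

Suppose that $F(y)=F(z)=1$, and choose open self-avoiding paths from $y$ and from $z$, stopped at the first terminal. Let $x\in V$ be the first vertex of the path from $z$ that lies on the path from $y$. If there is no such vertex, or if one of the two paths takes at least $N$ steps to reach it, then $\cA_y$ and $\cA_z$ occur disjointly. Otherwise, $\cA_x$ and two paths of length less than $N$ from $y$ and $z$ to $x$ occur disjointly. By the BK inequality and \eqref{eq:small},
\[
\E[F(y)F(z)]\le64\eps^2+8\eps\sum_{0\le i,j<N}J^{i+j}(y,z)\le C\eps^2 .
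\]
It follows that $\E(P^jF(x))^2\le C\eps^2+8\eps\|P\|_\infty\le C\eps^2$.

For \eqref{eq:cavity}, let $\omega^y$ be the configuration $\omega$ with all edges at $y$ closed, and let $F^y$ be the function $F$ for $\omega^y$. If $F(z)=1$ and $F^y(z)=0$, then an open path leads from $z$ through $y$ to a terminal. If its part from $z$ to $y$ has more than $2N$ edges, then $\cA_z,\cA_y,\cA_y$ occur disjointly. So
\[
\nu\big(F(z)=1,\ F^y(z)=0\big)\le8\eps\,\tau(z,y)+(8\eps)^3=o(\eps^2).
\]
Next, $\p(F(y)=1\mid\omega^y)\le2\eps^2+JF^y(y)$. If $\omega$ lies in the decreasing event $\Theta\cap\{A\nleftrightarrow B\}$, then so does $\omega^y$. The law of $\omega^y$ is $\p$ conditioned on $y$ being isolated, and so has density at most $C$ with respect to $\p$. Together these facts give
\[
\E[\one_\Theta F(y)F^y(z)]\le C\,\E\big[\one_\Theta\,(2\eps^2+JF(y))\,F(z)\big].
\]
Multiply the last two displays by $J(y,z)$ and sum over $z$.
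\end{proof}

\begin{lemma}\label{lem:smooth}
On an extension of the probability space we can write
\begin{equation}\label{eq:mart}
f=h+Jf-\Delta+M,\qquad0\le\Delta\le F\cdot(h+Jf),
\end{equation}
where the variables $M(y)$, $y\in V$, are centered and orthogonal, with $\E M(y)^2\le8\eps$. At every vertex,
\begin{gather}
\|QM\|_{L^2}=o(\eps^2),\qquad\|(Qf-PQf)_+\|_{L^2}\le C\eps^2,\qquad|v-\E Pf|\le C\eps^2,\label{eq:smooth1}\\
\|(Pf-Qf)_+\|_{L^2}\le C\alpha\eps,\qquad\E|Pf-Qf|\le C\alpha\eps.\label{eq:smooth2}
\end{gather}
The same holds with $g,k,u$ in place of $f,h,v$.
\end{lemma}

\begin{proof}
Condition on the cluster of $B$. Under $\nu$, the edges not touching it are then independent, with their original laws. Represent each of them by a rate-one Poisson process on an interval whose length is its weight, the edge being open if there is a point. Explore the cluster of $A$ by scanning, one at a time, the edges from the current cluster to an outside vertex, until the first point or the end of the interval.

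Let $\theta(y)$ be the total length scanned towards $y$, and let $M(y)=f(y)-\theta(y)$. These are final values of compensated counting processes without common jumps. So they are centered and orthogonal, and $\E M(y)^2=\E f(y)$. Always $0\le\theta(y)\le h(y)+Jf(y)$, with equality on the right if $F(y)=0$. This proves \eqref{eq:mart}.

Thus $f-Pf=M+(h+\eps Pf)-\Delta$. By Lemma \ref{lem:apriori}, $\|h+\eps Pf\|_{L^2}\le C\eps^2$ and $\E\Delta\le C\eps^2$. Also $\E(QM)^2\le8\eps\mu=o(\eps^4)$. This gives \eqref{eq:smooth1}. For \eqref{eq:smooth2}, write $Pf-Qf=\sum_{j=1}^{\ell-1}P^j(f-Pf)$, and use $\ell\eps^2\le\alpha\eps$ together with
\[
\E\Big(\sum_{j=1}^{\ell-1}P^jM\Big)^2\le8\eps\sum_{i,j=1}^{\ell-1}\|P^{i+j}\|_\infty=o(\eps^2).\qedhere
\]
\end{proof}

We now fix
\[
c_1=\frac1{2C_0},\qquad\delta=\frac{c_1\eps}{32}.
\]
By \eqref{eq:smooth1}, Lemma \ref{lem:apriori} and the Paley--Zygmund inequality, there is $c_2>0$ such that
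\begin{equation}\label{eq:PZ}
v(x)\ge c_1\eps/4\quad\Longrightarrow\quad\nu(Pf(x)\ge\delta/8)\ge c_2,
\end{equation}
and likewise for $u$ and $g$. Call a pair $(x,y)\in V^2$ \textsl{costly} if
\[
\nu\big(Pf(x)\ge\delta/8,\ Pg(y)\ge\delta/8\big)\ge c_2/2 .
\]
Call a walk $(x_0,\dots,x_j)$ with $j\le\ell$ \textsl{good} if it is self-avoiding and $\sum_{i<i'}\tau(x_i,x_{i'})\le\alpha$. Let $q_j(x,y)$ be the probability that the $j$-step $P$-walk from $x$ is good and ends at $y$. By \eqref{eq:small}, $q_0$ is the identity and $q_1=P$. For the $\ell$-step walk, the expectation of $\sum_{i<i'}(\tau(x_i,x_{i'})+\one_{\{x_i=x_{i'}\}})$ is $\ell\cdot o(\eps)=o(1)$, again by \eqref{eq:small}. So $q_\ell(x,\cdot)$ has total mass $1-o(1)$.

\begin{lemma}\label{lem:costly}
If $\alpha$ is small enough, then $\sum_{(x,y)\text{ costly}}q_j(x,y)\le CI/\eps^3$ for each $0\le j\le\ell$.
\end{lemma}

\begin{proof}
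Fix $j$ and $y$. Let $\mathcal W_y$ be the set of good walks $\gamma=(x_0,\dots,x_j)$ with $x_j=y$ and $(x_0,y)$ costly. Put $J(\gamma)=\prod_{i=1}^jJ(x_{i-1},x_i)$ and $b(y)=\sum_{\gamma\in\mathcal W_y}J(\gamma)$. We apply Proposition \ref{prop:entropy} with $\cP_y$ the set of self-avoiding paths from $A$ that end with a walk in $\mathcal W_y$. By the BK inequality, $\nu(O_y)\le8\eps\,b(y)$.

For $\gamma\in\mathcal W_y$, let $E_\gamma$ be the event that $Pf(x_0)\ge\delta/8$, that $Pg(y)\ge\delta/8$, and that $x_0,\dots,x_j$ lie in distinct clusters, none containing a terminal. Distinct vertices $x,x'$ are connected within $V$ with probability at most $\tau(x,x')+64\eps^2$. So, for small $\alpha$,
\[
\nu(E_\gamma)\ge c_2/2-8\eps(\ell+1)-\alpha-64\eps^2(\ell+1)^2\ge c_2/4 .
\]
Take $\omega\in E_\gamma$ with $A\nleftrightarrow B$, and $x_{-1}\in V$ with $f(x_{-1})=1$. Open the edges $\{x_{i-1},x_i\}$, $0\le i\le j$, all of which are closed in $\omega$. In the new configuration $\omega'$ the terminals are still separated and $g$ is unchanged. The new edges are bridges, so every open self-avoiding path from $A$ to $y$ ends with $x_{-1},x_0,\dots,x_j$. Hence $\omega'\in O'_y$, and $\omega'$ determines $(\gamma,x_{-1},\omega)$. Also $\nu(\omega')\ge J(x_{-1},x_0)J(\gamma)\nu(\omega)$. Therefore
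\[
\E\big[\one_{O'_y}\,Jg(y)\big]\ge\sum_{\gamma\in\mathcal W_y}J(\gamma)\,\E\big[\one_{E_\gamma}\,Jf(x_0)\,Jg(y)\big]\ge c\,\eps^2b(y).
\]
By \eqref{eq:entropy}, the bound $\psi(z)\ge z^2/2$ and the Cauchy--Schwarz inequality,
\[
I\ge\sum_{y:\,b(y)>0}\frac{\big(\E[\one_{O'_y}Jg(y)]\big)^2}{2(1+\eps)\,\nu(O_y)}\ge c\,\eps^3\sum_yb(y).
\]
Since $J\ge P$, the lemma follows.
\end{proof}

\subsubsection{A quadratic form}

The next lemma is where we use that $P$ is at least two-dimensional. For a kernel $q$, write $q(S,S^c)=\sum_{x\in S,y\notin S}q(x,y)$.

\begin{lemma}\label{lem:form}
For each large $L$ there is a non-negative quadratic form $\cE$ on $\R^V$ such that:
\begin{enumerate}
\item[(i)] If $0\le\varphi\le Q(x,\cdot)$ for some $x$, then $\cE(\varphi)\le C_\rho\mu$.
\item[(ii)] For all $S\subset V$ and $\varphi\in\R^V$,
\[
\langle\varphi,2\one_S-1\rangle^2\le\cE(\varphi)\,\big(C_\rho\,q_\ell(S,S^c)+4P(S,S^c)+1/\mu\big).
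\]
\item[(iii)] If $\varphi$ is the difference of the uniform distributions on two cubes of side $b$, then $\cE(\varphi)\to0$ as $b\to\infty$, uniformly in $L$ and in the cubes.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $q$ be $q_\ell$, viewed on $\Z^d$ and normalized to mass one. As $q\le(1+o(1))Q$, it is $(2,\rho/2)$-spread and $\|q\|_\infty\le2\mu$. Apply Lemma \ref{lem:pack} to $q$ with $j=2^i$, and let $R_i$ be the law of the sum multiplied by an independent uniform sign. Then $\|R_i\|_\infty\le C_\rho\mu4^{-i}$. For $\sigma=\one_S$, the triangle inequality gives
\[
\|(1-R_i)\sigma\|_2^2\le\|(1-R_i)\sigma\|_1\le\sum_{a=1}^{2^i}\be\|\sigma-\sigma(\cdot+Z_a)\|_1\le C_\rho2^i\,q_\ell(S,S^c).
\]
Let $G_0$ be the identity and $G_{i+1}=G_iR_i$. Let $K$ be the largest integer for which $2^K$ times the range of $q$ is at most $L/4$. For $1\le i\le K$, the kernel $G_i$ does not wrap around the torus, and $\|G_i\|_\infty\le C_\rho\mu4^{-i}$. Define
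\[
\cE(\varphi)=\sum_{i=0}^K3^i\|G_i\varphi\|_2^2+\mu\Big(\sum_x\varphi(x)\Big)^2 .
\]
For (i), use $\|\varphi\|_2^2\le\mu$ and $\|G_i\varphi\|_2^2\le\|G_i\|_\infty$. For (iii), use $\|G_i\varphi\|_2^2\le4\min\{b^{-d},\|G_i\|_\infty\}$ and dominated convergence.

For (ii), let $\bar\sigma$ be the mean of $\sigma$. Every element of $V$ is a sum of $O(L)$ elements of the support of $P$, with a constant depending on $P$. Since $2^K$ is of order $L$, for large $L$ we get
\[
\|\sigma-\bar\sigma\|_2^2\le\max_{z\in V}\|\sigma-\sigma(\cdot+z)\|_1\le3^KP(S,S^c).
\]
Now pair $\varphi$ with
\[
2\sigma-1=2\sum_{i<K}G_i(1-R_i)\sigma+2G_K(\sigma-\bar\sigma)+(2\bar\sigma-1),
\]
and apply the Cauchy--Schwarz inequality, using $\sum_i(2/3)^i<\infty$.
\end{proof}

\subsubsection{The minimizing fields}

Write $I(h,k)$ for the separation cost with fields $h,k$, and define
\[
\Psi(h,k)=\delta\sum_x\big(h(x)+k(x)\big)-\frac\Gamma\eps\,\cE(h-k).
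\]
Let $(h,k)$ minimize the continuous function $I-\Psi$ over $[0,\eps^2]^V\times[0,\eps^2]^V$, and put $H=\sum_x(h(x)+k(x))$. Comparison with the zero fields shows that
\begin{equation}\label{eq:min}
I+\frac\Gamma\eps\,\cE(h-k)\le\delta H .
\end{equation}
Our aim is to bound $H$ independently of $L$. Let $D=\{x:\max(h(x),k(x))>\eps^2/2\}$, and call $x$ \textsl{regular} if $Q(x,D)\le1/2$. At most $2|D|\le4H/\eps^2$ vertices are not regular.

\begin{lemma}\label{lem:sides}
If $x$ is regular, then $\nu(Qf(x)<\delta/4)\le\alpha$ or $\nu(Qg(x)<\delta/4)\le\alpha$.
\end{lemma}

\begin{proof}
Let $a=4\log(2/\alpha)$ and $\varphi=(a/\delta)Q(x,\cdot)\one_{D^c}$. Then $\delta\sum_y\varphi(y)\ge a/2$. By \eqref{eq:small}, $\|\varphi\|_\infty=o(\eps^2)$, so $\varphi$ may be added to either field. By Lemma \ref{lem:form}(i), $(\Gamma/\eps)\cE(\varphi)=o(1)$.

The cross terms in $\cE(h+\varphi-k)$ and $\cE(h-k-\varphi)$ have opposite signs. So adding $\varphi$ to one of the fields, say $h$, increases $\Psi$ by at least $a/2-o(1)$. The added weight keeps the terminals separated exactly when it opens no edge to the cluster of $B$. By minimality,
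\[
\E\,e^{-\langle\varphi,g\rangle}=e^{-(I(h+\varphi,k)-I(h,k))}\le e^{-a/2+o(1)}.
\]
If $Qg(x)<\delta/4$, then $\langle\varphi,g\rangle<a/4$. By Markov's inequality this has probability at most $e^{-a/4+o(1)}\le\alpha$.
\end{proof}

The next lemma raises the density from $\delta/4$ to $16\delta$. It is the step that uses $|J|>1$.

\begin{lemma}\label{lem:boot}
If $\alpha$ is small enough, then $u(x)+v(x)\ge c_1\eps/2$ for all $x\in V$.
\end{lemma}

\begin{proof}
Put $X=PF$ and $Y=QF$, and let $\Theta_x$ be the decreasing event $\{Y(x)<c_1\eps\}$. In the displays below, all functions are evaluated at $x$. Add the identities \eqref{eq:mart} for $f$ and $g$ and apply $Q$. Up to an error of $L^1$-norm $o(\eps^2)$, this gives
\[
(1+\eps)(Y-PY)\ge\eps Y+Q(h+k)-Q[F\cdot JF].
\]
Hence, by \eqref{eq:cavity},
\begin{equation}\label{eq:drift}
(1+\eps)\,\E[\one_{\Theta_x}(Y-PY)]\ge\E\big[\one_{\Theta_x}\big(\eps Y+Q(h+k)-C_0Q[X^2]\big)\big]-o(\eps^2).
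\end{equation}

We first replace $Q[X^2]$ by $Y^2$. Since $QX=PY$,
\[
Q[X^2]-Y^2\ge(PY)^2-Y^2\ge-2Y(Y-PY)_+,
\]
and the right side has mean $O(\eps^3)$ by \eqref{eq:smooth1}. So dropping the indicator in front of $Q[X^2]-Y^2$ costs at most $O(\eps^3)$. By \eqref{eq:smooth2}, $\E[X^2-Y^2]\le2\E[X(X-Y)_+]\le C\alpha\eps^2$. Let $W=\E X^2$ and $U=\sum_{j=0}^{\ell-1}P^jW$, so that $0\le U\le C\alpha\eps$. Then
\begin{equation}\label{eq:var}
\E\big[\one_{\Theta_x}(Q[X^2]-Y^2)\big]\le QW-W+C\alpha\eps^2=-(1-P)U+C\alpha\eps^2 .
\end{equation}

On $\Theta_x$ we have $C_0Y^2\le\eps Y/2$. If $x$ is regular, then $Y\ge\delta/4$ with probability at least $1-\alpha$, by Lemma \ref{lem:sides}. If it is not, then $Q(h+k)\ge\eps^2/4$. In both cases, \eqref{eq:drift} and \eqref{eq:var} give
\[
(1+\eps)\,\E[\one_{\Theta_x}(Y-PY)]\ge\frac{\eps\delta}8\,\nu(\Theta_x)+C_0(1-P)U-C\alpha\eps^2 .
\]
Let $\beta=\E(c_1\eps-Y)_+$. Then $\beta=\E[\one_{\Theta_x}(c_1\eps-Y)]$ and $P\beta\ge\E[\one_{\Theta_x}(c_1\eps-PY)]$. Therefore
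\[
(1-P)\big[(1+\eps)\beta+C_0U\big]\le-\frac{\eps\delta}8\,\nu(\Theta_x)+C\alpha\eps^2 .
\]
At a vertex $x_0$ where $(1+\eps)\beta+C_0U$ is maximal, the left side is non-negative. So $\nu(\Theta_{x_0})\le C\alpha$, and thus $\beta(x_0)\le C\alpha\eps$. By maximality and the bound on $U$, we get $\beta\le C\alpha\eps$ everywhere. Finally, by \eqref{eq:smooth1} and \eqref{eq:smooth2},
\[
u+v\ge\E Y-C\alpha\eps\ge c_1\eps-C\alpha\eps\ge c_1\eps/2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:bubble}]
Let $S=\{x:v(x)\ge c_1\eps/4\}$. By Lemma \ref{lem:boot}, $u\ge c_1\eps/4$ on $S^c$.

Let $x\in S$ be regular. By Lemma \ref{lem:sides} and \eqref{eq:smooth2}, one of the events $\{Pf(x)<\delta/8\}$ and $\{Pg(x)<\delta/8\}$ has probability at most $C\alpha$. Fix $\alpha$ so that this is at most $c_2/2$ and Lemmas \ref{lem:costly} and \ref{lem:boot} hold. By \eqref{eq:PZ}, in the first case $(x,y)$ is costly for every $y\notin S$, and in the second case $(x,x)$ is costly. Lemma \ref{lem:costly} with $j=0$ bounds the number of vertices of the second kind. Using the lemma again for $j\in\{1,\ell\}$, counting the vertices that are not regular, and applying \eqref{eq:min}, we obtain
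\begin{equation}\label{eq:boundary}
P(S,S^c)+q_\ell(S,S^c)\le\frac{CI}{\eps^3}+\frac{8H}{\eps^2}\le\frac{CH}{\eps^2}.
\end{equation}

By \eqref{eq:entropy2} and symmetry, $\langle k,v\rangle\le I$ and $\langle h,u\rangle\le I$. So
\[
\langle k,\one_S\rangle+\langle h,\one_{S^c}\rangle\le\frac{8I}{c_1\eps}\le\frac H4,
\]
and hence
\[
\langle h-k,2\one_S-1\rangle=H-2\langle k,\one_S\rangle-2\langle h,\one_{S^c}\rangle\ge H/2 .
\]
Lemma \ref{lem:form}(ii), \eqref{eq:min} and \eqref{eq:boundary} now give
\[
\frac{H^2}4\le\frac{\eps^2H}\Gamma\Big(\frac{C_\rho H}{\eps^2}+\frac1\mu\Big).
\]
Fix $\Gamma=8C_\rho$, and then $\zeta$ small enough for all the preceding estimates. We get $H\le H_0:=8\eps^2/(\Gamma\mu)$, which does not depend on $L$. The minimum of $I-\Psi$ is at least $-\delta H$. Therefore
\[
I(h',k')\ge\Psi(h',k')-\delta H_0\qquad\text{for all }h',k'\in[0,\eps^2]^V .
\]

Let $h'$ have total mass $H_0/2+1/\delta$, spread uniformly on a cube of side $b$ at the origin, and let $k'$ be its translate by $\lfloor L/2\rfloor e_1$. By Lemma \ref{lem:form}(iii) we can fix $b$, independently of $L$, so that $h'\le\eps^2$ and $(\Gamma/\eps)\cE(h'-k')\le1$. Then $I(h',k')\ge1$, so the two cubes are connected in $V$ with probability at least $1-1/e$. Consequently, in $\Z^d$, the first cube is connected to distance $L/4$ with probability at least $1-1/e$, for all large $L$. It therefore meets an infinite cluster with positive probability, and translation invariance finishes the proof.
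\end{proof}

\section{Applications to the Potts model}\label{sec:potts}

Let $q\ge2$ be an integer and let $\phi(x)=\phi(-x)\ge0$. Let $\mu_n^\beta$ be the infinite-volume $q$-state Potts measure with boundary condition $1$ and formal weight
\[
\exp\Big(\beta\sum_{\{x,y\}:\,0<\|x-y\|\le n}\phi(x-y)\one_{\{\sigma_x=\sigma_y\}}\Big).
\]

\begin{theorem}
Let $d\ge2$. Suppose that the weights $J=\beta\phi/q$ satisfy \eqref{eq:crit}, or that $\phi$ is isotropic and $\beta\sum_{0<\|x\|\le n}\phi(x)\ge6q$. Then $\mu_n^\beta(\sigma_\mz=1)>0.98$.
\end{theorem}

\begin{proof}
As in \cite{FL,B}, we use the Fortuin--Kasteleyn comparison \cite{ACCN}. In the present normalization it states that $\mu_n^\beta(\sigma_\mz=1)\ge\frac1q+\frac{q-1}q\,\p(|K^n_\mz|=\infty)$ for $p_x=(e^{\beta\phi(x)}-1)/(e^{\beta\phi(x)}+q-1)$. The corresponding weights are $\log(1+(e^{\beta\phi(x)}-1)/q)\ge\beta\phi(x)/q$, by convexity of the exponential. Apply Theorem \ref{thm:general} or Theorem \ref{thm:six}.
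\end{proof}

\section{Open problems}

We have not determined the best constants in Theorems \ref{thm:general} and \ref{thm:six}. The square lattice shows that the best threshold for $\lambda_n$ in the isotropic case is at least $4\log2\approx2.77$, and we have shown that it is at most $6$. We expect the square lattice to be extremal.

\begin{conjecture}
Let $d\ge2$. If $e^{-s_n/2}+e^{-t_n/2}<1$, then $\p(|K_\mz^n|=\infty)>0$. In particular, an isotropic model percolates whenever the origin is isolated with probability less than $1/16$.
\end{conjecture}

\end{document}
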